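\documentclass[pre,preprint,floatfix]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Restoring the Frequency Precision of Synchronized Oscillators by Phase Winding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the target and spiral states of reactively coupled oscillators, only the oscillators near the source of the waves help to narrow the spectral line. I show that this limit is removed when the phase winds around the lattice often enough. On a ring of $N$ oscillators with a fixed spread of frequencies, a stable circulating wave improves the frequency precision by a factor proportional to $N$. An explicit bound holds for every $N$ and every arrangement of the frequencies, and exceeds $0.97N$ over a finite range of parameters. The largest possible factor is $N$. For random frequencies the improvement per oscillator jumps from zero to a positive value at a critical winding per site. On a general network I obtain a lower bound proportional to the winding number. For a periodic $d$-dimensional lattice this guarantees an improvement of order $N^{1/d}$, and no larger power holds for all frequency arrangements. The results are derived for weak noise and the full sinusoidal coupling, without the Cole-Hopf approximation.
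\end{abstract}

\maketitle

\section{Introduction}

The quality of an oscillator as a clock or frequency reference is limited by noise. Nothing restores the phase of a free running oscillator after a disturbance, so the phase diffuses and the spectral line acquires a width\cite{Lax}. Synchronizing $N$ oscillators with independent noise sources offers a way to reduce this width. When the coupling is purely dissipative, the line of the entrained state is narrower by exactly the factor $N$\cite{Chang,Needleman,Cross}. However, a chain with this coupling stays entrained only if the spread of its random frequencies decreases as $N^{-1/2}$\cite{Strogatz}.

A reactive component in the coupling lets long chains entrain at fixed disorder\cite{Sakaguchi,Ostborn,Blasius}, but the entrained state then typically consists of waves sent out by a small source. Masuda, Kawamura, and Kori\cite{Masuda} found that the factor $N$ is lost when the source is an inserted pacemaker. Cross\cite{Cross} treated lattices with random frequencies, approximating the coupling function by an exponential. He showed that the improvement is the participation ratio of an Anderson localized state, so that it counts only the oscillators in the source. Allen and Cross\cite{Allen} found that the improvement also saturates for spiral states. These results suggest that there is little to be gained from a large array with short range reactive coupling.

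In this paper I show that the same equations have stable states in which the improvement continues to grow with the size of the array. A wave that circulates around a closed loop needs no source. If its wave number is large enough, its frequency lies above that of every individual oscillator, so that no region can act as a pacemaker. I prove that on a ring such a state gives an improvement proportional to $N$, with a coefficient that tends to one for weak disorder. I then find the exact winding at which this behavior sets in for random frequencies. Finally I derive a bound for higher dimensional lattices and general networks.

Several ingredients have appeared before. Waves on rings and chains of phase oscillators were analyzed in Refs.~\onlinecite{ErmentroutRing,Kopell}. Simulations of rings of crystal oscillators have singled out a wave with one winding as a good pattern for timing\cite{Buono}; the states needed here have a winding number proportional to $N$. The closest mechanism is the delocalization of Anderson states by an imaginary vector potential, found by Hatano and Nelson\cite{HN96,HN98} and developed in Refs.~\onlinecite{Goldsheid,NelsonShnerb}. In the exponential approximation the winding acts as such a potential (Sec.~\ref{Sec: noise}). To my knowledge the consequence for frequency precision has not been drawn. The bounds derived below also do not follow from that theory, since they apply to the nonlinear problem, for which the mapping to a linear one is not exact.

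\section{Model}

I use the phase model of Ref.~\onlinecite{Cross},
\begin{equation}
\dot\theta_i=\omega_i+\sum_{\text{nn }j}\Gamma(\theta_j-\theta_i)+\xi_i(t),\qquad
\Gamma(\phi)=\sin\phi+\gamma(1-\cos\phi),\label{Model}
\end{equation}
with $\gamma>0$ and $\langle\xi_i(t)\xi_j(t')\rangle=f\delta_{ij}\delta(t-t')$. The frequencies lie in an interval $[\omega_-,\omega_+]$ of width $\sigma=\omega_+-\omega_-$, and $\bar\omega=N^{-1}\sum_i\omega_i$. No statistical assumption is made about them except in Sec.~\ref{Sec: threshold}.

The two ends of a bond with phase difference $\phi$ together receive the frequency shift
\begin{equation}
S(\phi)=\Gamma(\phi)+\Gamma(-\phi)=2\gamma(1-\cos\phi).
\end{equation}
The function $\Gamma$ is increasing, and $S$ is convex, for $|\phi|<\phi_*$, where
\begin{equation}
\phi_*=\arctan(1/\gamma),\qquad S_*=S(\phi_*)=2\gamma\left(1-\frac{\gamma}{\sqrt{1+\gamma^2}}\right).
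\end{equation}
I call a state \emph{regular} if the phase difference $\Delta_{ij}=\theta_j-\theta_i$ across every bond satisfies $|\Delta_{ij}|<\phi_*$. Whenever a bound $\Phi<\phi_*$ has been chosen, $c_-$ and $c_+$ denote the smallest and largest values of $\Gamma'$ on $[-\Phi,\Phi]$, so that $0<c_-\le1\le c_+$.

The lattice is hypercubic and periodic, with length $L$ along the first axis and at least three sites along each axis. I consider states in which the phase decreases by $2\pi m$ on one circuit along the first axis, with $m\ge0$ an integer, and has no winding along the other axes. It is convenient to take the phases to be real numbers on the infinite lattice, with $\theta_x+kx_1$ periodic and
\begin{equation}
k=2\pi m/L.
\end{equation}
I call $k$ the twist, and assume $k<\phi_*$ throughout. For a ring $L=N$.

\section{Synchronization}
\label{Sec: sync}

I first set $f=0$ and show that the uniform twist $\theta_x=-kx_1$ relaxes to an entrained state, that is, to a solution of
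\begin{equation}
\Omega=\omega_i+\sum_{\text{nn }j}\Gamma(\Delta_{ij}),\label{Locked}
\end{equation}
with all $|\Delta_{ij}|\le\Phi<\phi_*$. For a ring the condition needed is
\begin{equation}
S(k)+\sigma<S_*,\label{Ring condition}
\end{equation}
and $\Phi$ may be any value with $S(k)+\sigma<S(\Phi)<S_*$. For $d\ge2$, and any chosen $\Phi<\phi_*$, the condition is
\begin{equation}
S(k)+\sigma\le\epsilon_0(d,\gamma,\Phi),\label{Lattice condition}
\end{equation}
with $\epsilon_0>0$ given in Appendix \ref{App: bound}. Neither condition involves the size of the lattice.

Differentiating Eq.~(\ref{Model}) shows that the velocities $v_i=\dot\theta_i$ obey $\dot{\mathbf v}=\mathbf J\mathbf v$, where the nonzero elements of the Jacobian are
\begin{equation}
J_{ij}=\Gamma'(\Delta_{ij})\ \text{ for neighbors},\qquad J_{ii}=-\sum_{\text{nn }j}J_{ij}.\label{Jacobian}
\end{equation}
As long as all $|\Delta_{ij}|\le\Phi$, this is the generator of a random walk with jump rates in $[c_-,c_+]$. The largest velocity then cannot increase and the smallest cannot decrease. Since initially $v_i=\omega_i+S(k)$, the total coupling term $T_i=\sum_j\Gamma(\Delta_{ij})=v_i-\omega_i$ satisfies
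\begin{equation}
|T_i-S(k)|\le\sigma.\label{T bound}
\end{equation}

This inequality prevents any phase difference from reaching $\Phi$. On a ring, let $M\le\Phi$ be the largest $|\Delta_{ij}|$. Some oscillator $i$ has a neighbor ahead of it by $M$, and its other neighbor contributes at least $\Gamma(-M)$ to $T_i$. Thus $S(M)\le T_i\le S(k)+\sigma<S(\Phi)$. The corresponding argument for $d\ge2$ is in Appendix \ref{App: bound}.

The jump rates therefore stay in $[c_-,c_+]$ for all time. The propagator of $\dot{\mathbf v}=\mathbf J\mathbf v$ over any unit time interval is then a stochastic matrix whose elements have a positive lower bound depending only on the lattice and on $c_\pm$. Hence $\max v_i-\min v_i$ decays exponentially, the velocities approach a common value $\Omega$, and $\theta_i-\Omega t$ converges to a solution of Eq.~(\ref{Locked}). Its frequency obeys
\begin{equation}
\bar\omega+S(k)\le\Omega\le\omega_++S(k).\label{Omega bounds}
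\end{equation}
The upper bound follows from the initial velocities. For the lower bound, sum Eq.~(\ref{Locked}) over the lattice to get $\Omega=\bar\omega+N^{-1}\sum_{\text{bonds}}S(\Delta_{ij})$, and apply Jensen's inequality to the $N$ bonds along the first axis.

Up to a common phase shift there is no other regular entrained state with the same winding. If $\theta,\theta'$ are two such states, their difference is periodic. Equation (\ref{Locked}) gives $\Omega\le\Omega'$ at a maximum of $\theta-\theta'$, and the reverse inequality at a minimum. With $\Omega=\Omega'$, each neighbor of a maximum must also be a maximum, so that $\theta-\theta'$ is constant.

Finally, a regular entrained state is stable\cite{ErmentroutStability}. By the Perron-Frobenius theorem $\mathbf J$ has a simple zero eigenvalue, belonging to the common phase shift, and all its other eigenvalues have negative real part.

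\section{Frequency precision and noise}
\label{Sec: noise}

The same theorem shows that there is a unique positive vector $\mathbf p$ with
\begin{equation}
\sum_ip_iJ_{ij}=0,\qquad\sum_ip_i=1.
\end{equation}
It is the adjoint zero mode of $\mathbf J$, and also the stationary distribution of the random walk. Projecting the linearized equations onto $\mathbf p$ shows that the collective phase is driven by the noise $\sum_ip_i\xi_i$. To leading order in $f$ at fixed $N$, the strength of this noise is the line width $F$\cite{Demir,Masuda,Cross}. The improvement in frequency precision is therefore
\begin{equation}
G\equiv\frac fF=\frac1{\sum_ip_i^2}.\label{Gain}
\end{equation}
All the results below are statements about this quantity. The Cauchy-Schwarz inequality gives $G\le N$.

The relation to earlier work is seen by replacing $\Gamma$ with $\gamma^{-1}(e^{\gamma\phi}-1)$. On a ring the substitution $\theta_i=\Omega t-ki+\gamma^{-1}\ln q_i$ then turns Eq.~(\ref{Locked}) into
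\begin{equation}
\gamma\Omega q_i=(\gamma\omega_i-2)q_i+e^{\gamma k}q_{i-1}+e^{-\gamma k}q_{i+1},
\end{equation}
and $p_i$ is proportional to the product of the left and right principal eigenvectors. For $k=0$ this is the result $p_i\propto q_i^2$ of Ref.~\onlinecite{Cross}. For $k\ne0$ it is the Hatano-Nelson model, in which this product becomes extended when the asymmetry is large\cite{HN98}. I make no further use of the approximation.

\section{Circulating waves on a ring}

Write $\phi_i=\theta_i-\theta_{i+1}$ for the phase lags around the ring. Equation (\ref{Locked}) becomes
\begin{equation}
\Omega=\omega_i+\Gamma(\phi_{i-1})+\Gamma(-\phi_i),\qquad\sum_i\phi_i=Nk.\label{Ring}
\end{equation}
I begin with a soluble example, then treat the coupling of Eq.~(\ref{Model}) for arbitrary frequencies, and then take the limit of large $N$ for random frequencies.

\subsection{One-way coupling}

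In the model of Blasius and T\"onjes\cite{Blasius} an oscillator responds only to neighbors that are ahead of it. Take $\Gamma=\gamma^{-1}(e^{\gamma\phi}-1)$ for $\phi>0$ and $\Gamma=0$ otherwise. On an open chain the fastest oscillator leads all the others, and $G=1$\cite{Cross}. On a ring every oscillator can lag its predecessor, with
\begin{equation}
\phi_{i-1}=\gamma^{-1}\ln[1+\gamma(\Omega-\omega_i)].
\end{equation}
This state exists whenever $2\pi m$ exceeds the sum of these lags evaluated at $\Omega=\max_i\omega_i$. The random walk now moves in one direction only, and $p_i$ is proportional to its mean waiting time $[1+\gamma(\Omega-\omega_i)]^{-1}$. The weights differ by at most the factor $1+\gamma\sigma$, so that $G\ge N/(1+\gamma\sigma)$.

\subsection{General coupling}

\begin{result}\label{Res: ring}
Consider a ring obeying Eq.~(\ref{Model}), of any size and with any frequencies in $[\omega_-,\omega_+]$. Suppose that
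\begin{equation}
\omega_+-\bar\omega<S(k)<S_*-\sigma.\label{Window}
\end{equation}
Then the uniform twist relaxes to a stable entrained state for which
\begin{equation}
\frac{4r}{(1+r)^2}\,N\le G\le N,\qquad r^2=1-\frac{\sigma}{S(k)+\bar\omega-\omega_-}>0.\label{Main}
\end{equation}
\end{result}

Existence and stability were shown in Sec.~\ref{Sec: sync}, and Eqs.~(\ref{Omega bounds}) and (\ref{Window}) give $\Omega>\omega_+$. At least one lag is positive, because $k>0$. If $\phi_i>0$, then Eq.~(\ref{Ring}) gives $\Gamma(\phi_{i-1})=\Omega-\omega_i-\Gamma(-\phi_i)>0$. Thus all the lags are positive. Using Eq.~(\ref{Ring}) at the sites where $\phi_{i-1}$ is the smallest and the largest lag then gives
\begin{equation}
\Omega-\omega_+\le S(\phi_{\min})\le S(\phi_{\max})\le\Omega-\omega_-.\label{Lag bounds}
\end{equation}

The random walk jumps from $i+1$ to $i$ at the rate $a_i$, and from $i$ to $i+1$ at the rate $b_i$, where
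\begin{equation}
a_i=\cos\phi_i+\gamma\sin\phi_i,\qquad b_i=\cos\phi_i-\gamma\sin\phi_i.
\end{equation}
As for any hopping model on a ring\cite{Derrida}, stationarity means that the current
\begin{equation}
Q=p_{i+1}a_i-p_ib_i\label{Current}
\end{equation}
is the same on each bond. The lags are positive, so the ratios $\rho_i=b_i/a_i$ lie between 0 and 1. It follows that $Q>0$, for otherwise $p_{i+1}<p_i$ all the way around the ring. In terms of $u_i=p_i/Q$, Eq.~(\ref{Current}) reads
\begin{equation}
u_{i+1}=\rho_iu_i+\frac1{a_i}=\rho_iu_i+(1-\rho_i)\frac1{2\gamma\sin\phi_i}.\label{u recursion}
\end{equation}
Each $u_{i+1}$ is thus a weighted average of $u_i$ and $(2\gamma\sin\phi_i)^{-1}$, so that the effects of the disorder cannot accumulate along the ring. Applying Eq.~(\ref{u recursion}) where $u_{i+1}$ is smallest and largest gives $u_-\le u_i\le u_+$, with $u_-=(2\gamma\sin\phi_{\max})^{-1}$ and $u_+=(2\gamma\sin\phi_{\min})^{-1}$. Since $\sin^2\phi=(1-\cos\phi)(1+\cos\phi)$, Eqs.~(\ref{Lag bounds}) and (\ref{Omega bounds}) give
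\begin{equation}
\left(\frac{u_-}{u_+}\right)^2\ge\frac{S(\phi_{\min})}{S(\phi_{\max})}\ge1-\frac{\sigma}{\Omega-\omega_-}\ge r^2.
\end{equation}
Now average the inequality $(u_+-u_i)(u_i-u_-)\ge0$ over the ring. This yields the Kantorovich inequality
\begin{equation}
\overline{u^2}\le(u_++u_-)\bar u-u_+u_-\le\frac{(u_++u_-)^2}{4u_+u_-}\,\bar u^2.
\end{equation}
Because $G/N=\bar u^2/\overline{u^2}$, and $4r/(1+r)^2$ is increasing for $r\le1$, Eq.~(\ref{Main}) follows.

At fixed twist Eq.~(\ref{Main}) gives $G/N=1-O(\sigma^2)$, \emph{uniformly in $N$}. If $S(k)\ge2\sigma$, then $r^2\ge1/2$ and $G>0.97N$. A twist satisfying this and Eq.~(\ref{Window}) is available on every sufficiently large ring when $\sigma<S_*/3$. As an example, take $\gamma=1$, so that $S_*=2-\sqrt2$, and a wave length of ten sites, so that $S(k)\simeq0.382$. Then $G>0.96N$ for any frequencies with $\sigma\le0.2$ and any $N$ divisible by ten.

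The sinusoidal form of the coupling is not essential. The argument applies to any smooth $\Gamma$ with $\Gamma(0)=0$, within a range where $\Gamma'>0$ and $S''>0$. The ratio $u_-/u_+$ is then $S'(\phi_{\min})/S'(\phi_{\max})$, which Eq.~(\ref{Lag bounds}) again keeps away from zero.

\subsection{Threshold for random frequencies}
\label{Sec: threshold}

The left inequality in Eq.~(\ref{Window}) is a sufficient condition. For random frequencies there is an exact one.

\begin{result}\label{Res: threshold}
Let the $\omega_i$ be drawn independently from a distribution with mean $\mu$ and variance $s^2>0$, whose support has end points $\omega_\pm$ with $2\sigma<S_*$. Let $N\to\infty$ with the twist tending to a value $k$ that satisfies Eq.~(\ref{Ring condition}). There is a critical twist $k_c>0$ such that, in probability,
\begin{equation}
\begin{array}{lll}
\Omega\to\omega_+,&\quad G/N\to0&\quad\text{for }k<k_c,\\
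\Omega\to\Omega(k)>\omega_+,&\quad G/N\to g(k)>0&\quad\text{for }k>k_c.
\end{array}
\end{equation}
The transition is discontinuous: $g(k)$ has a positive limit as $k$ decreases to $k_c$. The critical twist satisfies
\begin{equation}
0\le\omega_+-\mu-S(k_c)\le C_\gamma s^{4/3},\label{kc}
\end{equation}
where $C_\gamma$ depends only on $\gamma$.
\end{result}

The proof is in Appendix \ref{App: threshold}, where $k_c$, $\Omega(k)$, and $g(k)$ are expressed through the stationary solution of a scalar recursion. Equation (\ref{kc}) shows that the left inequality in Eq.~(\ref{Window}) is asymptotically exact for weak disorder, with
\begin{equation}
k_c\simeq\sqrt{(\omega_+-\mu)/\gamma}.
\end{equation}
Thus a fixed number of windings does not restore the scaling with $N$; the number must grow in proportion to the ring. At fixed $k>0$ and small $\sigma$, the appendix also gives
\begin{equation}
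g(k)=1-\frac{\cos^2k+\gamma^2\sin^2k}{8\gamma\sin^3k\,\cos k}\,s^2+O(\sigma^3).\label{Weak}
\end{equation}

\section{Circulating waves in more general systems}

In more than one dimension the waves can bend around slow regions, and there is no analog of Eq.~(\ref{u recursion}). The phase itself can be used in place of the position along the ring. When $\Omega>\omega_+$ the random walk drifts toward increasing phase at every site, and so must spread its time over a range of phase $2\pi m$.

To make this quantitative, let $h(\phi)=(2/\gamma)(1-e^{-\gamma\phi/2})$, and fix $\Phi_0$ in $(0,\phi_*)$, depending only on $\gamma$, such that
\begin{equation}
\Gamma''(\phi)\ge0,\qquad\Gamma'(\phi)h(\phi)\ge\Gamma(\phi)\qquad\text{for }|\phi|\le\Phi_0.\label{h}
\end{equation}
This is possible because $\Gamma''(0)=\gamma$ and $\Gamma'h-\Gamma=\gamma\phi^2/4+O(\phi^3)$. In this section $\Phi=\Phi_0$.

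\subsection{Networks}

Consider any connected network, with coupling terms $K_{ij}\Gamma(\theta_j-\theta_i)$ and $K_{ij}=K_{ji}\ge0$. Now $J_{ij}=K_{ij}\Gamma'(\Delta_{ij})$ for $i\ne j$, where $\Delta_{ij}$ is the principal value of the phase difference. The sum of the $\Delta_{ij}$ around a closed path is $2\pi$ times an integer, the winding number of the path.

\begin{result}\label{Res: network}
Suppose that an entrained state has $|\Delta_{ij}|\le\Phi_0$ on each bond and $\Omega>\omega_+$, and that the winding number of every closed path is a multiple of $m\ge1$. Then
\begin{equation}
G\ge\frac{\pi\gamma(\Omega-\omega_+)}{2V}\,m,\qquad V=\sum_ip_i\sum_{j\ne i}J_{ij}\Delta_{ij},\label{Network}
\end{equation}
where $0<V\le c_+\Phi_0\max_i\sum_jK_{ij}$.
\end{result}

Choose any oscillator $l$, and let $\vartheta_i$ be the sum of the phase differences along a path from $l$ to $i$. By hypothesis this is a well defined point on a circle of circumference $2\pi m$. On this circle define $w(\vartheta)=e^{-\gamma|\vartheta|/2}$, where $|\vartheta|$ is the distance from $0$. The mean of $w$ over the circle obeys $\bar w\le2/(\pi\gamma m)$, and
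\begin{equation}
\psi_i=\int_0^{\vartheta_i}[w(\vartheta)-\bar w]\,d\vartheta
\end{equation}
is single valued. The slope of $\ln w$ is at most $\gamma/2$ in magnitude, so for either sign of $\Delta$
\begin{equation}
\int_\vartheta^{\vartheta+\Delta}w(\vartheta')\,d\vartheta'\ge w(\vartheta)h(\Delta).
\end{equation}
Equation (\ref{h}) and the entrainment condition give $\sum_{j\ne i}J_{ij}h(\Delta_{ij})\ge\Omega-\omega_i$. Since $\mathbf p\cdot\mathbf J\psi=0$,
\begin{equation}
0=\sum_ip_i\sum_{j\ne i}J_{ij}(\psi_j-\psi_i)\ge\sum_ip_iw(\vartheta_i)(\Omega-\omega_i)-\bar wV.
\end{equation}
Every term in the last sum is positive, so $V>0$. Keeping only the term $i=l$ gives $p_l(\Omega-\omega_+)\le2V/(\pi\gamma m)$. This holds for each $l$, and $\sum_ip_i^2\le\max_lp_l$, which proves Eq.~(\ref{Network}). The upper bound on $V$ is immediate from its definition.

\subsection{$d$-dimensional lattice}

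\begin{result}\label{Res: lattice}
On a periodic lattice with $d\ge2$, suppose that Eq.~(\ref{Lattice condition}) holds with $\Phi=\Phi_0$, and that $S(k)>\omega_+-\bar\omega$. Then the uniform twist relaxes to a stable entrained state with
\begin{equation}
G\ge\frac{\gamma k}{16}\left(1-\frac{\omega_+-\bar\omega}{S(k)}\right)L.\label{Lattice}
\end{equation}
For fixed $k$ and $0<\sigma<S(k)$, the minimum of $G$ over all frequency arrangements on the $L^d$ lattice is of exact order $L=N^{1/d}$.
\end{result}

Section \ref{Sec: sync} provides the state, with $\Omega-\omega_+\ge S(k)-(\omega_+-\bar\omega)>0$, and Result \ref{Res: network} applies with $m=kL/2\pi$. To estimate $V$, let $\Delta'_{ij}$ be the phase differences of the uniform twist $2k$. The value of $\epsilon_0$ ensures $2k<\Phi_0$, so convexity gives
\begin{equation}
\Gamma(\Delta'_{ij})\ge\Gamma(\Delta_{ij})+J_{ij}\Delta_{ij}+J_{ij}(\Delta'_{ij}-2\Delta_{ij}).
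\end{equation}
Sum over the neighbors $j$ and average with the weights $p_i$. The last term drops out, because $\Delta'_{ij}-2\Delta_{ij}$ is the difference of a periodic function between $j$ and $i$. Thus $S(2k)\ge\sum_ip_i(\Omega-\omega_i)+V$, and so $V\le S(2k)\le4S(k)$. Substitution in Eq.~(\ref{Network}) gives Eq.~(\ref{Lattice}).

To see that the power of $L$ cannot be raised, set $\omega_i=\omega_+$ in a column that runs along the first axis and has a cubic cross section of $n^{d-1}$ sites. Set $\omega_i=\omega_-$ elsewhere. By uniqueness, a translation along the column changes the phases only by a constant, so that $\theta_x=-kx_1+\theta^\perp_x$ with $\theta^\perp$ periodic and independent of $x_1$. Convexity gives $\phi\Gamma'(\phi)\ge\Gamma(\phi)$, and hence $(\mathbf J\theta^\perp)_i\ge\Omega-S(k)-\omega_i$. Averaging with $\mathbf p$ yields the first inequality in
\begin{equation}
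\sum_ip_i\omega_i\ge\Omega-S(k)\ge\omega_+-2(d-1)c_+\Phi_0/n.
\end{equation}
The second follows by summing Eq.~(\ref{Locked}) over one cross section of the column. Its internal bonds contribute $S\ge0$, and each of its $2(d-1)n^{d-2}$ transverse boundary bonds contributes at least $-c_+\Phi_0$. For $n\ge4(d-1)c_+\Phi_0/\sigma$, at least half the weight of $\mathbf p$ must therefore lie in the column. The Cauchy-Schwarz inequality then gives $G\le4n^{d-1}L$, with $n$ independent of $L$.

For a closed strip or tube of fixed cross section $L$ is proportional to $N$, and Eq.~(\ref{Lattice}) again gives an improvement proportional to the total number of oscillators.

\section{Discussion}

The main conclusion is that the limited frequency precision found for target and spiral states\cite{Masuda,Cross,Allen} can be overcome without changing the oscillators or the coupling function. On a ring, a wave that runs faster than every oscillator gives each of them a comparable share in setting the collective phase. Equation (\ref{Main}) then guarantees nearly the largest possible improvement, at a level of disorder that need not decrease with $N$. The reactive coupling is useful here, since a large ring with random frequencies and purely dissipative coupling would not entrain at all.

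The state is prepared through the initial phases, and no knowledge of the individual frequencies is needed. The signals cannot simply be added, since their phases are spread around the circle. However, each oscillator carries the narrow collective line, so the output may be taken from any one of them. The ring also need not be laid out as a circle. A rectangular array with an even number of sites, and at least two rows and two columns, contains a closed nearest neighbor path through all of its sites. Result \ref{Res: ring} applies if only the bonds of this path are kept.

As in Refs.~\onlinecite{Cross,Allen}, I have taken the limit of weak noise at fixed $N$. At fixed noise strength, phase slips can change the winding number, and nonlinear fluctuations of the Kardar-Parisi-Zhang type become important in a large enough system\cite{Gutierrez}. I have not determined the size at which these effects take over. The frequencies must also be bounded, since a single sufficiently fast oscillator would act as a source. Below $k_c$ I have shown only that $G/N\to0$. For $d\ge2$ the order $N^{1/d}$ is shown to be exact only for the least favorable frequencies. The mapping of the Hatano-Nelson model to directed polymers\cite{NelsonShnerb} suggests that random frequencies may also confine $\mathbf p$ to a filament in two and three dimensions, but I have not proved this.

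\appendix

\section{Bound on the phase differences for $d\ge2$}
\label{App: bound}

Given $\Phi<\phi_*$, let $A=2dc_+/c_-$ and choose an integer $n$ large enough that
\begin{equation}
(1-1/n)S(\Phi/2)-2dc_+\Phi/n\ge\tfrac12S(\Phi/2).\label{n}
\end{equation}
Define
\begin{equation}
\epsilon_0=\tfrac14\min\{S(\Phi/2),\ \Phi A^{-dn}\}.
\end{equation}
Equation (\ref{Lattice condition}) then implies $k<\Phi/2$, so that initially all $|\Delta_{ij}|<\Phi$.

Suppose that there is a first time at which $\theta_{z+e}-\theta_z=\Phi$ for some site $z$ and one of the $2d$ unit vectors $e$. Equation (\ref{T bound}) holds at this time. On the infinite lattice, the quantity $D_x=\Phi-(\theta_{x+e}-\theta_x)$ is nonnegative and vanishes at $z$. The mean value theorem gives
\begin{equation}
T_{x+e}-T_x=\sum_{e'}c_{x,e'}(D_x-D_{x+e'}),\qquad c_-\le c_{x,e'}\le c_+,
\end{equation}
with the sum over all $2d$ unit vectors. The left side is at least $-2\sigma$, and so $D_{x+e'}\le A(D_x+\sigma)$ for each $e'$. Since $A\ge2$, iteration gives $D_x\le2\sigma A^{dn}\le\Phi/2$ throughout a cube of side $n$ with a corner at $z$. Every bond of the cube parallel to $e$ therefore has a phase difference of magnitude at least $\Phi/2$.

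Now sum $T_x$ over the cube. Each internal bond contributes $S\ge0$, and the $(n-1)n^{d-1}$ bonds parallel to $e$ each contribute at least $S(\Phi/2)$. Each of the $2dn^{d-1}$ boundary bonds contributes at least $-c_+\Phi$. By Eq.~(\ref{n}) the mean of $T_x$ is at least $S(\Phi/2)/2$. This contradicts $T_x\le S(k)+\sigma\le\epsilon_0$.

\section{Derivation of the threshold}
\label{App: threshold}

In this appendix I prove Result \ref{Res: threshold}. The twist of the finite ring is written $k_N$, and $\E$ is the average over the frequencies. Fix $\Phi<\phi_*$ with $S(\Phi)>\sigma+\max\{S(k),\sigma\}$, so that $|\phi_i|\le\Phi$ for large $N$. Constructing stationary solutions at a prescribed frequency, and the resulting flat piece of the dispersion relation, are familiar from the homogenization of Hamilton-Jacobi equations\cite{KYZ,Yilmaz}. The additional task here is to control $\mathbf p$.

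\subsection{The infinite chain}

Put $y=\Gamma(\phi)$ and define $R$ by $R(y)=-\Gamma(-\phi)$. With a trial frequency $\nu$ in place of $\Omega$, Eq.~(\ref{Ring}) becomes
\begin{equation}
y_{i-1}=\nu-\omega_i+R(y_i),\label{Recursion}
\end{equation}
where
\begin{equation}
R(0)=0,\qquad y-R(y)=S(\phi),\qquad R'(y)=\frac{1-\gamma\tan\phi}{1+\gamma\tan\phi}.
\end{equation}
Thus $R$ is increasing and concave, $R'(y_i)=\rho_i$, and $R'<1$ for $y>0$. I restrict $\nu$ to the range $\omega_+\le\nu\le\omega_-+S(\Phi)$. The recursion then maps the interval $0\le\phi\le\Phi$ into itself, and likewise the subinterval on which $S(\phi)\ge\nu-\omega_+$.

Call a site \emph{slow} if $\omega_i\le\mu$, an event of probability $P>0$. If site $i+1$ is slow then $y_i\ge\omega_+-\mu$, so the next step of the recursion contracts distances by at least the factor $\rho_0=R'(\omega_+-\mu)<1$. No step expands them. Iteration from the far right therefore converges almost surely, uniformly in $\nu$, to a unique solution $\phi_i(\nu)$ in $[0,\Phi]$. This solution depends only on $\omega_{i+1},\omega_{i+2},\ldots$, is stationary and ergodic, and is continuous in $\nu$. Since $R$ is increasing, $y_i(\nu')-y_i(\nu)\ge\nu'-\nu$ for $\nu'>\nu$.

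The mean lag $\kappa(\nu)=\E\phi_i(\nu)$ is thus continuous and strictly increasing. At the largest $\nu$ it exceeds $k$, because there $S(\phi_i)\ge S(\Phi)-\sigma>S(k)$. Define
\begin{equation}
k_c=\kappa(\omega_+),
\end{equation}
which is positive because $y_i\ge\omega_+-\omega_{i+1}$. For $k>k_c$, define $\Omega(k)$ by $\kappa(\Omega(k))=k$, and set
\begin{equation}
g(k)=\left.\frac{(\E u_i)^2}{\E u_i^2}\right|_{\nu=\Omega(k)},\qquad
u_i(\nu)=\sum_{n\ge1}\frac1{a_{i-n}}\prod_{l=i-n+1}^{i-1}\rho_l.\label{g}
\end{equation}
The series is the stationary solution of $u_{i+1}=\rho_iu_i+1/a_i$. Each $\rho_l$ is at most 1, and is at most $\rho_0$ when site $l+1$ is slow. The $n$th term is therefore bounded, for all $\nu$, by a random variable with mean square $c_-^{-2}(1-P+P\rho_0^2)^{n-1}$. By dominated convergence $\E u_i$ and $\E u_i^2$ are finite and continuous, including at $\nu=\omega_+$. Since $u_i\ge1/c_+$, the function $g$ is positive and has a positive limit at $k_c$.

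\subsection{Location of the threshold}

Take $\nu=\omega_+$. Averaging Eq.~(\ref{Recursion}) gives $\E S(\phi)=\omega_+-\mu$. Since $0\le S''\le2\gamma$,
\begin{equation}
0\le\omega_+-\mu-S(k_c)\le\gamma\operatorname{Var}\phi.
\end{equation}
The variables $y_i$ and $\omega_i$ are independent, so the variance of Eq.~(\ref{Recursion}) gives
\begin{equation}
s^2=\operatorname{Var}y-\operatorname{Var}R=\operatorname{Cov}(S,y+R)\ge\operatorname{Cov}(S,y).
\end{equation}
The inequality holds because $S$ and $R$ both increase with $\phi$. Let $\phi'$ be an independent copy of $\phi$. For lags in $[0,\pi/2]$,
\begin{equation}
|\Gamma(\phi)-\Gamma(\phi')|\ge\min(1,\gamma)|\phi-\phi'|,\qquad|S(\phi)-S(\phi')|\ge\frac{4\gamma}{\pi^2}|\phi-\phi'|^2.
\end{equation}
Hence $\operatorname{Cov}(S,y)\ge(2\gamma/\pi^2)\min(1,\gamma)\,\E|\phi-\phi'|^3$. Together with $\operatorname{Var}\phi\le\frac12(\E|\phi-\phi'|^3)^{2/3}$, this proves Eq.~(\ref{kc}). In particular $S(k_c)<\sigma$, so that Eq.~(\ref{Ring condition}) allows twists on both sides of $k_c$.

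\subsection{The ring above the threshold}

For $\nu>\omega_+$, nonnegative solutions have $y_i\ge\nu-\omega_+$, and every step contracts by at least the factor $\rho_\nu=R'(\nu-\omega_+)<1$. There is then a unique nonnegative periodic solution on the ring. Its mean lag $\kappa_N(\nu)$ need not be a multiple of $2\pi/N$; it is used only for comparison. At site $i$ it differs by $O(\rho_\nu^{N-i})$ from the solution on an infinite chain with the same $\omega_1,\ldots,\omega_N$. The ergodic theorem gives $\kappa_N(\nu)\to\kappa(\nu)$.

Let $y'$ be a nonnegative periodic solution, and let $y$ be any periodic solution whose frequency is lower by $\epsilon>0$. The difference $z_i=y'_i-y_i$ obeys
\begin{equation}
z_{i-1}=\epsilon+R(y'_i)-R(y_i)\ge\epsilon+\min(z_i,0).\label{Comparison}
\end{equation}
Here I have used that $R$ is increasing, and that $z_i<0$ implies $y_i>y'_i\ge0$, where $R'\le1$. Applying this where $z_{i-1}$ is smallest shows that all $z_i>0$.

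If the entrained state has $\Omega>\omega_+$, then it is itself the nonnegative solution at that frequency. Indeed $k_N\ge0$ makes some lag nonnegative, and Eq.~(\ref{Recursion}) passes this property around the ring. The comparison can therefore be used in both directions, and for $\nu>\omega_+$ it gives
\begin{equation}
k_N>\kappa_N(\nu)\ \Rightarrow\ \Omega\ge\nu,\qquad k_N<\kappa_N(\nu)\ \Rightarrow\ \Omega\le\nu.\label{Bracket}
\end{equation}
For $k>k_c$ it follows that $\Omega\to\Omega(k)$. Near this frequency both Eq.~(\ref{Recursion}) and Eq.~(\ref{u recursion}) have smooth coefficients and contract by a uniform factor $\hat\rho<1$. The values of $u_i$ on the ring thus differ from those in Eq.~(\ref{g}) by $O(|\Omega-\Omega(k)|+\hat\rho^{\,i}+\hat\rho^{\,N-i})$. The ergodic theorem now gives $G/N=\bar u^2/\overline{u^2}\to g(k)$.

To obtain Eq.~(\ref{Weak}), fix $k>0$ and write $\eta_i=\omega_i-\mu$. Let $a,b,\rho,u$ be the values for the uniform wave. The lags are $k+O(\sigma)$ by Eqs.~(\ref{Omega bounds}) and (\ref{Lag bounds}), so that $\Omega(k)=\mu+\E S(\phi)=\mu+S(k)+O(\sigma^2)$. Expanding the two contracting recursions gives, with uniform $O(\sigma^2)$ errors,
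\begin{align}
\delta\phi_i&=-\frac1a\sum_{l\ge0}\rho^l\eta_{i+1+l},\\
\frac{\delta u_i}u&=-(1-\rho)\cot k\sum_{n\ge0}\rho^n\delta\phi_{i-1-n}=\frac1{2\sin k}\sum_{l=-\infty}^{\infty}\rho^{|l|}\eta_{i+l}.
\end{align}
The variance of the last expression is $s^2(1+\rho^2)/[4(1-\rho^2)\sin^2k]$, which is the correction term in Eq.~(\ref{Weak}).

\subsection{The ring below the threshold}

Now let $k<k_c$. All limits are in probability. Equation (\ref{Bracket}) shows that $\Omega\le\nu$ with probability tending to one, for each $\nu>\omega_+$. For a lower bound, sum Eq.~(\ref{Ring}) over a run of $n$ consecutive sites with $\omega_i\ge\omega_+-\delta$. This gives $\Omega\ge\omega_+-\delta-2c_+\Phi/n$. For any fixed $n$ and $\delta>0$ such a run is present with probability tending to one. Hence $\Omega\to\omega_+$.

I next show that the current $Q$ of Eq.~(\ref{Current}) is small. Fix $\nu>\omega_+$ and compare the entrained state with the nonnegative solution at frequency $\nu$, so that $\epsilon=\nu-\Omega>0$. The concavity of $R$ gives $z_{i-1}-\rho_iz_i\le\epsilon$, with $\rho_i$ evaluated in the entrained state. Multiplying by $p_i$ and summing gives
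\begin{equation}
Q\sum_i\frac{z_i}{a_i}\le\epsilon.
\end{equation}
All $z_i$ are positive, so $\sum_iz_i/a_i\ge(c_-/c_+)N[\kappa_N(\nu)-k_N]$. This bounds $Q$ from above. Reversing the order of the sites leaves the distribution of the frequencies unchanged, and reverses the signs of $Q$ and $k_N$. Equation (\ref{Comparison}) does not depend on the sign of $k_N$, so the same argument bounds $-Q$. Therefore
\begin{equation}
N|Q|\le\frac{c_+}{c_-}\,\frac{\nu-\omega_+}{k_c-k}+o(1).
\end{equation}
Since $\nu$ may be taken arbitrarily close to $\omega_+$, $NQ\to0$.

The coupling function satisfies the identity $\Gamma'(\phi)\tan\phi-\Gamma(\phi)=\gamma(\sec\phi-1)\ge0$. With Eq.~(\ref{Ring}) this gives
\begin{equation}
\sum_ip_i(\Omega-\omega_i)\le\sum_ip_i(a_{i-1}\tan\phi_{i-1}-b_i\tan\phi_i)=Q\sum_i\tan\phi_i\to0.
\end{equation}
Thus $\sum_ip_i(\omega_+-\omega_i)\to0$, and the total weight of $\mathbf p$ on the slow sites tends to zero.

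Stationarity at site $i+1$ gives $p_ib_i\le p_{i+1}(a_i+b_{i+1})$, so that $p_i\le(2c_+/c_-)p_{i+1}$. For fixed $n$, let $B_n$ be the set of sites $i$ for which none of $i,\ldots,i+n-1$ is slow. The weight outside $B_n$ is at most $n(2c_+/c_-)^n$ times the weight on the slow sites, and so tends to zero. The Cauchy-Schwarz inequality and the law of large numbers give
\begin{equation}
\frac GN\le\frac{|B_n|}{N\left(\sum_{i\in B_n}p_i\right)^2}\to(1-P)^n.
\end{equation}
As $n$ is arbitrary, $G/N\to0$. This completes the proof.

\end{document}
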